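# A short proof of Casagrande's bounds for Fano fourfolds with a rational fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casagrande proved that a smooth Fano fourfold has Picard number at most 11 if it has an elementary rational contraction of fiber type, and at most 17 if it has a non-regular quasi-elementary one. We give a short proof. It needs no classification of fixed divisors, of two-dimensional fibers or of Fano threefolds, and no bound on anticanonical degrees. The main numerical step is a computation in a Lorentzian plane.

## 1. Introduction

We work over $\mathbb C$. A *contraction* is a surjective morphism with connected fibers between normal projective varieties. A *small $\mathbb Q$-factorial modification* (SQM) of a $\mathbb Q$-factorial projective variety $X$ is a normal $\mathbb Q$-factorial projective variety $X'$ with a birational map $X\dashrightarrow X'$ that is an isomorphism in codimension one. We identify $N^1(X')$ with $N^1(X)$, and dually $N_1(X')$ with $N_1(X)$. For a closed subset $Z\subset X$, let $N_1(Z,X)\subset N_1(X)$ be the span of the classes of curves in $Z$.

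A *rational contraction* is a composite $X\dashrightarrow X'\xrightarrow{f}Y$ of an SQM and a contraction. It is

- *of fiber type* if $\dim Y<\dim X$;
- *elementary* if $\rho_X-\rho_Y=1$;
- *quasi-elementary* if $0<\dim Y<\dim X$ and $N_1(F,X')=\ker f_*$ for a general fiber $F$ of $f$.

An elementary rational contraction of fiber type with $\dim Y>0$ is quasi-elementary.

**Theorem** (Casagrande [C13, Theorem 1.1]). *Let $X$ be a smooth Fano fourfold.*

1. *If $X$ has an elementary rational contraction of fiber type, then $\rho_X\le 11$.*
2. *If $X$ has a quasi-elementary rational contraction that is not a morphism, then $\rho_X\le 17$.*

### Previous work

The proof in [C13] first classifies the non-movable prime divisors of $X$ when $\rho_X\ge6$. This uses Takagi's classification of contractions of a divisor to a curve, Fujita's classification of singular del Pezzo varieties, and Namikawa's smoothing theorem. It then studies the contractions of $Y$ through the classification of two-dimensional fibers by Andreatta–Wiśniewski and Kachi. It concludes with Prokhorov's bound $(-K)^3\le72$ for Gorenstein canonical Fano threefolds [P05]. It also uses the Mori–Mukai classification, and quotes the case of morphisms from [C08].

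Stronger bounds are now known. After [C20] and [C24], Casagrande and Secci [CS] showed that $\rho_X\le9$ if $X$ has a rational contraction onto a threefold and is not a product of surfaces. Casagrande [C25] then showed that every Fano fourfold with $\rho_X>9$ is a product of surfaces. These works build on the classification of divisors in [C13], and [CS] follows the same strategy with sharper degree bounds. So they do not shorten the proof of the Theorem, and I know of no shorter proof in the literature.

### What is new

The bounds are Casagrande's. The contribution here is a proof that invokes none of the ingredients listed above and covers the case of morphisms at the same time. It has three new steps.

- If $\dim Y=2$, a divisibility argument and bend-and-break show that $-K_Y$ is nef, with no assumption on $\rho_X$ (§4).
- A lemma on Lorentzian polyhedral cones replaces the degree bound (§5).
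- If $\dim Y=3$, the vector field tangent to the fibers controls $K_Y$ on all extremal rays of $Y$. This replaces the case analysis of divisors and fibers (§6).

The plan of studying the extremal rays of $Y$ comes from [C08, C13]. So do Lemmas 1 and 3, the reductions at the start of Steps 1 and 2 in §6, and the passage from 18 to 17. All of these are proved below. The bilinear form in §5 is the one used for del Pezzo varieties by Prokhorov and Kuznetsov [P13, KP]. Bounding Picard numbers through low-dimensional faces of polyhedra is in the spirit of Nikulin [N].

## 2. Results used

Besides the contraction theorem, relative Kawamata–Viehweg vanishing and bend-and-break [KM], we use the following.

**(A) Mori dream spaces.** A normal projective variety $V$ is *of Fano type* if $-(K_V+\Delta)$ is ample for some klt pair $(V,\Delta)$. This property passes to SQMs and to targets of contractions [PS, Lemma 2.8]. If $V$ is also $\mathbb Q$-factorial, it is a Mori dream space [BCHM, Corollary 1.3.2]. By [HK], this has the following consequences.

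- Nef divisors are semiample.
- The movable cone $\operatorname{Mov}(V)$ is polyhedral. It is the union of the polyhedral nef cones of the finitely many SQMs.
- A facet of such a nef cone meets the interior of $\operatorname{Mov}(V)$ exactly when its extremal ray is small. Crossing the facet is then the flip of that ray.
- One can run a minimal model program (MMP) for any divisor, also over a base.

**(B) Contractions.**

1. The exceptional divisor of an elementary divisorial contraction of a $\mathbb Q$-factorial variety of Fano type is covered by contracted rational curves [K91, Theorem 1].
2. A small $K$-negative elementary contraction of a smooth fourfold contracts a disjoint union of planes $\mathbb P^2$ with normal bundle $\mathcal O(-1)^2$. The flip blows them up and contracts the exceptional divisors $\mathbb P^2\times\mathbb P^1$ onto curves with normal bundle $\mathcal O(-1)^3$ in a smooth fourfold [K89].
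3. Let $f$ be a contraction of a smooth variety with $-K$ relatively ample. Over an open set where all fibers are curves, the base is smooth and $f$ is a conic bundle [A], [AW, Theorem 4.1].

**(C) Rational curves.**

1. Let $D$ be a local complete intersection variety and $\Gamma\subset D$ a rational curve meeting its smooth locus. Then $\operatorname{Hom}(\mathbb P^1,D)$ has dimension at least $-K_D\cdot\Gamma+\dim D$ at the normalization of $\Gamma$ [Ko, II.1.3].
2. Consider a proper (that is, unsplit) irreducible family of rational curves in $X$, of class $v$. If $Z$ is the union of the members meeting a closed set $L$, then $N_1(Z,X)\subset N_1(L,X)+\mathbb Rv$ [Ko, II.4.19], [ACO, Lemma 5.1].

**(D) Surfaces.**

1. A vector field on a reduced surface lifts to the minimal resolution of its normalization [S], [BW, Proposition 1.2].
2. If $A$ is an ample line bundle on an integral projective surface $E$ and $h^0(A)=A^2+2$, then $A$ embeds $E$ as a surface of minimal degree. So either $(E,A)\cong(\mathbb P^2,\mathcal O(2))$, or $E$ is covered by rational curves of $A$-degree 1 [F, Chapter I, §§4–5].

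**(E) Divisors in Fano manifolds.** Every prime divisor $D$ in a Fano manifold $X$, of any dimension, satisfies $\dim N_1(D,X)\ge\rho_X-8$ [C12, Theorem 1.1].

Result (E) is also an input to [C13], which uses the stronger structure theorem accompanying it. We use only the inequality, once, to discard divisors covered by curves of anticanonical degree 1. It does not control divisors on SQMs of $X$, which is the difficulty in the Theorem.

## 3. Flips of a Fano fourfold

From now on $X$ is a smooth Fano fourfold. Curves are irreducible. The *degree* of a curve $C$ in an SQM of $X$ is $-K\cdot C$. A *line* in such a fourfold is a rational curve of degree 1.

**Lemma 1.** *Let $X'$ be an SQM of $X$. Then $X'$ is smooth, and there are morphisms $X\xleftarrow{p}W\xrightarrow{q}X'$ with the same exceptional divisors $G_i\cong\mathbb P^2\times\mathbb P^1$. Here $p$ blows up disjoint planes $L_i$, and $q$ blows up disjoint smooth rational curves $\ell_i$ with normal bundle $\mathcal O(-1)^3$. Moreover:*

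*(a) For every curve $\Gamma\subset W$,*
$$[p_*\Gamma]=[q_*\Gamma]+\sum_i(G_i\cdot\Gamma)[\ell_i].\tag{1}$$

*(b) The $\ell_i$ have degree $-1$. Every other curve in $X'$ has positive degree, and curves of degree 1 are disjoint from all the $\ell_i$.*

We call the $\ell_i$ the *flipped curves* of $X'$.

*Proof.* We first deduce (a) and (b) from the existence of $W$. Let $D$ be a divisor on $X$ with transform $D'$. Intersecting with the fibers of $p$ shows that
$$p^*D=q^*D'+\sum(D'\cdot\ell_i)G_i,$$
which gives (1). By adjunction $\ell_i$ has degree $-1$. If $\Gamma$ is the strict transform of any other curve of $X'$, then (1) gives
$$\deg q(\Gamma)=\deg p(\Gamma)+\sum G_i\cdot\Gamma .$$
Since $\deg p(\Gamma)\ge1$, this proves (b).

To construct $W$, join $-K_X$ to a general ample class of $X'$ by a segment. The segment crosses finitely many walls in the interior of $\operatorname{Mov}(X)$, one at a time. Since it starts at $-K_X$, each crossing is the flip of a $K$-negative small ray.

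Suppose the lemma holds just before a crossing. The planes to be flipped are as in (B2), so they are covered by lines. By (b) they avoid the curves flipped so far. Hence the lemma holds after the crossing, and we conclude by induction. ∎

**Lemma 2.** *Let $D'$ be a prime divisor in an SQM $X'$ of $X$, with transform $D\subset X$. If the lines contained in $D'$ are dense in $D'$, then*
$$\dim N_1(D,X)\le\max\{2,\ \dim N_1(D',X')\}.$$

*Proof.* By (1), a line in $L_i$ has class $-[\ell_i]$.

Suppose first that $D$ contains no $L_i$. Then $D'\cdot\ell_i\le0$, so each $\ell_i$ is contained in $D'$ or disjoint from it. Every curve in $D$ is the image of a curve $\Gamma$ in the strict transform of $D$ in $W$. If $G_i\cdot\Gamma\ne0$, then $\ell_i$ meets $D'$, hence lies in $D'$. So (1) gives $N_1(D,X)\subset N_1(D',X')$.

Now suppose that $D\supset L_i$. By Lemma 1(b), lines in $X'$ are also lines in $X$. As $-K_X$ is ample, the lines in $D$ form finitely many proper irreducible families. One of them covers $D$; let $v$ be its class.

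By (1), an ample class of $X'$ is positive on $v$ and negative on curves in $L_i$. So no member of the family lies in $L_i$. But every point of $L_i$ lies on a member. Hence some irreducible family of members meeting $L_i$ sweeps out an irreducible closed set strictly containing $L_i$. This set must be $D$, and (C2) gives $\dim N_1(D,X)\le2$. ∎

**Lemma 3.** *A quasi-elementary rational contraction $X\dashrightarrow Y$ has a factorization $X\dashrightarrow X'\xrightarrow fY$ with the following properties.*

*(a) The divisor $-K_{X'}$ is $f$-ample, and $\rho_X\le\rho_Y+\rho_F$ for a general fiber $F$.*

*(b) The variety $Y$ is locally factorial and of Fano type. The pullback of a prime divisor of $Y$ is a prime divisor. No divisor of $X'$ maps into a subset of codimension at least 2.*

*(c) For every SQM $Y'$ of $Y$, the map $X\dashrightarrow Y'$ is a rational contraction.*

*Proof.* (a) Start with a factorization as in the definition and run a $(-K)$-MMP over $Y$. By Lemma 1(b), each step is the flip of finitely many curves. So the general fiber is unchanged, and $N_1(F,X')=\ker f_*$ still holds. This gives $\rho_X-\rho_Y\le\rho_F$. At the end $-K_{X'}$ is $f$-nef. It is $f$-ample because no curve has degree 0 and the cone of curves is polyhedral.

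(b) Let $D\subset X'$ be a prime divisor with $f(D)\ne Y$. It misses $F$, so it vanishes on $\ker f_*$. By the contraction theorem, $D=f^*B$ for an effective Cartier divisor $B$. Since $D$ is prime, so is $B$, and $B=f(D)$. Every prime divisor of $Y$ arises in this way from a divisorial component of its preimage. Finally, $Y$ is of Fano type by (A).

(c) Let $H$ be the transform on $Y$ of an ample divisor of $Y'$. By (b), $f^*H$ is movable, so it is semiample on some SQM of $X$. Its multiples have the same sections as those of $H$. Hence the contraction it defines is the given map to $Y'$. ∎

## 4. Fibrations over surfaces

**Proposition 4.** *If $X\dashrightarrow S$ is a quasi-elementary rational contraction onto a surface, then $-K_S$ is nef and big, and $\rho_S\le9$.*

*Proof.* Take $f\colon X'\to S$ as in Lemma 3. The surface $S$ is locally factorial and of Fano type. So it has Du Val singularities and $-K_S$ is big. It suffices to show that $-K_S$ is nef. Indeed, the minimal resolution $\tilde S$ is then a weak del Pezzo surface, and
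$$\rho_S\le\rho_{\tilde S}=10-K_{\tilde S}^2\le9 .$$

Suppose that $K_S\cdot C>0$ for a curve $C$. Choose a klt pair $(S,\Delta)$ with $-(K_S+\Delta)$ ample. Then $\Delta\cdot C<0$, so $C^2<0$ and
$$(K_S+C)\cdot C\le(K_S+\Delta)\cdot C<0 .$$
By adjunction $C\cong\mathbb P^1$ and $n:=-C^2\ge3$. Let $g\colon S\to S_0$ contract $C$ to a point $s_0$, and let $D'$ be the prime divisor $f^*C$.

*Contracting $D'$.* Run a $D'$-MMP over $S_0$. The transform of $D'$ cannot be nef over $S_0$ on an SQM. Otherwise $f^*(C+g^*H)$ would be movable for some ample $H$, whereas all sections of its multiples vanish on $D'$. So after some flips we reach an SQM $\hat X$ with an elementary divisorial contraction $\sigma$ over $S_0$. Its exceptional divisor is the transform $\hat D$ of $D'$. The curves contracted by $\sigma$ are numerically proportional and cover $\hat D$, so they have positive degree by Lemma 1(b).

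*Divisibility.* By vanishing, $R^1g_*\mathcal O_S=0$. The exponential sequence then shows that a line bundle on the analytic germ of $S$ along $C$ is determined by its degree on $C$. Let $B$ be a small disc meeting $C$ transversally at a smooth point of $S$. Then $C+nB$ is the divisor of a holomorphic function, which descends to a neighborhood of $s_0$.

Pull this function back to $\hat X$. Since $\hat X$ and $X'$ agree in codimension one, its divisor has the form $\hat D+n\hat B$ with $\hat B$ an integral divisor. As $\hat X$ is smooth, it follows that
$$n\ \text{ divides }\ \hat D\cdot\Gamma\quad\text{for every curve }\Gamma\subset\hat D.\tag{2}$$

*Bend-and-break.* Fix a general point $x\in\hat D$. By (B1) there is a rational curve $\Gamma\ni x$ contracted by $\sigma$. Choose one of least degree. Put
$$a=-K_{\hat X}\cdot\Gamma\ge1,\qquad b=-\hat D\cdot\Gamma>0 .$$
By (2), $b\ge3$.

We have $-K_{\hat D}\cdot\Gamma=a+b$. By (C1), $\Gamma$ moves in $\hat D$ in a family of curves through $x$ of dimension at least $a+b-2$. By minimality these curves do not break, so only finitely many of them pass through any second point. They therefore sweep out a closed subset of $\hat D$ of dimension at least $a+b-1$. This forces $a=1$ and $b=3$, and the curves cover $\hat D$.

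Thus $\sigma(\hat D)$ is a point. Also, by Lemma 1(b), the map $\hat X\dashrightarrow X$ is an isomorphism near $\hat D$. So the transform $D\subset X$ is negative on every curve it contains.

On the other hand, a fiber of $f$ over a point of $C$ has dimension at least 2. It meets the flipped curves of $X'$ in a finite set, since $f$ contracts none of them. So it contains a curve disjoint from them. This gives a curve in $D$ on which $D$ is zero, a contradiction. ∎

## 5. A Lorentzian lemma

**Lemma 5.** *Let $N$ be a real vector space with a symmetric bilinear form of signature $(1,\rho-1)$. Let $h\in N$ satisfy $h^2>0$. Let $\mathcal E\subset N$ be a finite set such that*
$$e^2=-1,\qquad h\cdot e=1,\qquad e\cdot e'\in\mathbb Z_{\ge0}\qquad(e,e'\in\mathcal E,\ e\ne e').$$
*Suppose that the cone $P=\{x: x\cdot e\ge0\text{ for all }e\in\mathcal E\}$ lies in $\{x:x^2\ge0,\ x\cdot h\ge0\}$. Then $\rho\le9$.*

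*Proof.* Assume $\rho\ge3$. The polyhedral cone $P$ is strictly convex and has $h$ in its interior. Choose a two-dimensional face $\tau$, with span $\Pi$. Points in the relative interior of $\tau$ have positive square. So $\Pi$ has signature $(1,1)$ and $\Pi^\perp$ is negative definite.

The elements of $\mathcal E$ orthogonal to $\tau$ span $\Pi^\perp$. No two of them are proportional, since $h\cdot e=1$. By the Cauchy–Schwarz inequality and integrality, they are pairwise orthogonal. Call them $e_1,\dots,e_{\rho-2}$. The orthogonal projection to $\Pi$ is $\bar x=x+\sum(x\cdot e_i)e_i$, so
$$\bar h^2=h^2+\rho-2>\rho-2 .$$
It suffices to prove that $\bar h^2\le8$.

For each of the two edges of $\tau$, choose $e\in\mathcal E$ orthogonal to that edge but not to $\tau$, and put $w=\bar e\ne0$. Since $w$ is orthogonal to a nonzero vector of nonnegative square, $w^2\le0$. With $n_i=e\cdot e_i\in\mathbb Z_{\ge0}$ we have
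$$w^2=-1+\sum n_i^2,\qquad \bar h\cdot w=1+\sum n_i .$$
Hence $(w^2,\ \bar h\cdot w)$ is $(-1,1)$ or $(0,2)$.

The two edges give a basis $w_1=\bar e$, $w_2=\bar e'$ of $\Pi$. The number
$$m=w_1\cdot w_2=e\cdot e'+\sum(e\cdot e_i)(e'\cdot e_i)$$
is a nonnegative integer. The signature of $\Pi$ gives $m^2>w_1^2w_2^2$. Solving for $\bar h$ in this basis leaves three cases, up to order:

| $(w_1^2,w_2^2)$ | range of $m$ | $\bar h^2$ |
|---|---|---|
| $(0,0)$ | $m\ge1$ | $8/m$ |
| $(0,-1)$ | $m\ge1$ | $4/m+4/m^2$ |
| $(-1,-1)$ | $m\ge2$ | $2/(m-1)$ |

In each case $\bar h^2\le8$. ∎

**Proposition 6.** *Let $Y$ be a $\mathbb Q$-factorial threefold of Fano type. Suppose that every SQM of $Y$, including $Y$ itself, is locally factorial and has the following property:*

$(*)$ *Each extremal ray is either small and $K$-trivial, or contracts a divisor $E\cong\mathbb P^2$ with $\mathcal O(E)|_E=\mathcal O(-1)$ and $\mathcal O(-K)|_E=\mathcal O(2)$.*

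*Then $\rho_Y\le9$.*

*Proof.* On every SQM, $-K$ is nef and big, hence semiample. Put $h=-\frac12K_Y$, and define on $N^1(Y)$
$$\langle x,y\rangle=h\cdot x\cdot y .$$
Then $\langle h,h\rangle>0$. Up to a positive factor, this form is the intersection form restricted to a general member $Z$ of a free system $|-kK_Y|$. By the Hodge index theorem it has exactly one positive eigenvalue.

The surface $Z$ misses the finitely many curves in a $K$-trivial small ray. So the form is unchanged by flips, and is the same on all SQMs. A movable class $x$ is nef on some SQM, so $\langle x,x\rangle\ge0$ and $\langle x,h\rangle\ge0$.

Let $\mathcal E$ be the finite set of classes of the divisors $E$ in $(*)$, taken on all SQMs. On a model where $E\cong\mathbb P^2$ is contracted, $\langle x,E\rangle$ is the degree of $x|_E$. Therefore
$$\langle E,E\rangle=-1,\qquad\langle h,E\rangle=1,\qquad\langle E',E\rangle\in\mathbb Z_{\ge0}\ \text{ for }E'\ne E,$$
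and $\langle x,E\rangle\ge0$ for movable $x$.

Each facet of $\operatorname{Mov}(Y)$ contains a facet of the nef cone of some SQM, whose extremal ray is not small. Hence
$$\operatorname{Mov}(Y)=\{x:\langle x,E\rangle\ge0\text{ for all }E\in\mathcal E\}.$$
This cone contains the kernel of the form and is strictly convex. So the form is nondegenerate, and Lemma 5 applies. ∎

## 6. Fibrations over threefolds

**Proposition 7.** *If $X\dashrightarrow Y$ is an elementary rational contraction onto a threefold, then $\rho_X\le11$.*

*Proof.* Suppose that $\rho_X\ge12$. We show that $Y$ satisfies $(*)$. By Lemma 3, every SQM of $Y$ is again the target of an elementary rational contraction of $X$. So it too is locally factorial and satisfies $(*)$. Proposition 6 then gives $\rho_X=\rho_Y+1\le10$, a contradiction.

Take $f\colon X'\to Y$ as in Lemma 3. By Lemma 3(b), only finitely many fibers have dimension greater than 1. By (B3), outside a finite subset of $Y$, the base is smooth and $f$ is a conic bundle. Its singular conics are unions of lines.

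Put $T=f^*K_Y-K_{X'}$. Pulling back 3-forms gives a map $f^*\omega_Y\to\Omega^3_{X'}\cong T_{X'}\otimes\omega_{X'}$ over the smooth locus of $Y$. By Lemma 3(b) the complement has codimension at least 2 in $X'$. So the map extends to a twisted vector field
$$\theta\colon\mathcal O_{X'}(T)\longrightarrow T_{X'} .$$
It annihilates functions pulled back from $Y$. Where $f$ is smooth, it generates the tangent spaces of the fibers.

Let $g\colon Y\to Y_0$ be the contraction of an extremal ray $R$.

**Step 1. The contraction $g$ is birational.**

Otherwise $Y_0$ is a surface, because $\rho_{Y_0}=\rho_X-2\ge10$. A general fiber of $g\circ f$ contains a curve contracted by $f$ and a curve not contracted by $f$. These span $\ker(g\circ f)_*$. So $g\circ f$ is quasi-elementary, contradicting Proposition 4.

**Step 2. If $g$ is small, then $K_Y\cdot R=0$.**

The cone of curves contracted by $g\circ f$ has two extremal rays. Let $R'$ be the one not contracted by $f$. Then $f$ maps each fiber of the contraction of $R'$ finitely into a fiber of $g$. So these fibers have dimension at most 1. The nontrivial ones lie in $f^{-1}(\operatorname{Exc}g)$, so $R'$ is small. By (B2), $R'$ is not $K$-negative. It is therefore spanned by a flipped curve $\ell$, and $f(\ell)$ spans $R$.

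The conic over a general point of $f(\ell)$ meets $\ell$, so it is smooth by Lemma 1(b). Hence $\theta$ is transverse to $\ell$ at a general point. It induces a nonzero map
$$\mathcal O(T)|_\ell\longrightarrow N_{\ell/X'}=\mathcal O(-1)^3 .$$
Thus $T\cdot\ell\le-1$. Since $K_{X'}\cdot\ell=1$, we get $f^*K_Y\cdot\ell\le0$, that is, $K_Y\cdot R\le0$.

By Lemma 3(c), the same argument applies to the flip of $g$, whose small ray is $-R$. Hence $K_Y\cdot R=0$.

For the remaining steps, let $g$ be divisorial with exceptional divisor $E$.

**Step 3. Every rational curve $\Gamma\subset E$ through a general point $y\in E$ has $-K_Y\cdot\Gamma\ge2$.**

The morphism $g\circ f$ has relative Picard number 2. It maps the prime divisor $D'=f^*E$ onto a point or a curve. So $\dim N_1(D',X')\le3$. If the lines in $D'$ were dense, Lemma 2 and (E) would give $\rho_X\le11$. They therefore lie in a proper closed subset $\Lambda\subset D'$.

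Since $y$ is general, $f^{-1}(y)$ is a conic not contained in $\Lambda$, so it is smooth. Also, $y$ does not lie on the image of a flipped curve.

Let $\mathbb P^1\to\Gamma$ be the normalization. Let $\Sigma_0$ be the reduced irreducible component of $\mathbb P^1\times_YX'$ that dominates $\mathbb P^1$. Let $\Sigma$ be the minimal resolution of the normalization of $\Sigma_0$, with its map $\mu\colon\Sigma\to D'$.

Regard $\theta$ as a twisted vector field on $\mathbb P^1\times X'$. It is tangent to $\Sigma_0$ along a dense open subset, so it preserves the ideal of $\Sigma_0$. By (D1) it lifts to a map
$$\mu^*\mathcal O(T)\longrightarrow T_\Sigma .$$

The general fiber of $\Sigma\to\mathbb P^1$ is $\mathbb P^1$, so $\Sigma$ is an iterated blow-up of a Hirzebruch surface. The strict transform $s$ of a minimal section is a section with $s^2\le0$. The lifted field is transverse to $s$ at a general point, so it induces a nonzero map $\mu^*\mathcal O(T)|_s\to N_{s/\Sigma}$. Hence $\mu^*T\cdot s\le s^2$.

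The curve $\mu(s)$ maps birationally onto $\Gamma$, so it is not a flipped curve. Therefore
$$1\le-K_{X'}\cdot\mu(s)=-K_Y\cdot\Gamma+\mu^*T\cdot s\le-K_Y\cdot\Gamma+s^2 .$$

Suppose that $-K_Y\cdot\Gamma\le1$. Then $s^2=0$ and $\mu(s)$ is a line. So $s$ moves in a pencil on the rational surface $\Sigma$, and the general member of this pencil maps to a line. This gives $f^{-1}(y)\subset\mu(\Sigma)\subset\Lambda$, a contradiction.

**Step 4. The divisor $E$ is as in $(*)$.**

By (B1), a rational curve $\Gamma$ contracted by $g$ passes through a general point of $E$. By Step 3, $K_Y\cdot\Gamma\le-2$. In particular $-K_Y$ is $g$-ample.

Suppose that $g(E)$ is a curve. The preimage $Z$ of a general hyperplane section of $Y_0$ is a smooth surface containing such a curve $\Gamma$. On $Z$ we have $\Gamma^2<0$ and $K_Z\cdot\Gamma=K_Y\cdot\Gamma\le-2$, contradicting adjunction. So $g(E)$ is a point.

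The line bundles $A=-K_Y|_E$ and $B=-E|_E$ are thus ample, and $E$ is an integral Gorenstein surface with $K_E=-A-B$. For $M\in\{K_Y,0,-K_Y\}$, Kawamata–Viehweg vanishing gives
$$R^ig_*\mathcal O(M)=R^ig_*\mathcal O(M-E)=0\qquad(i>0).$$
Hence $h^0(E,tA)=\chi(E,tA)$ for $t=-1,0,1$. In particular $\chi(\mathcal O_E)=1$.

Riemann–Roch holds for line bundles on any Gorenstein surface, since Serre duality determines the linear term. It reads
$$\chi(E,tA)=1+\tfrac t2\big((t+1)A^2+A\cdot B\big).$$
Taking $t=-1$ gives $A\cdot B=2$. Taking $t=1$ then gives $h^0(A)=A^2+2$.

By Step 3, $E$ is not covered by rational curves of $A$-degree 1. So (D2) gives $(E,A)\cong(\mathbb P^2,\mathcal O(2))$, and $A\cdot B=2$ gives $B=\mathcal O(1)$. This proves $(*)$. ∎

## 7. Proof of the Theorem

**Part 1.** Let $X\dashrightarrow Y$ be elementary of fiber type, so that $\rho_X=\rho_Y+1$. If $\dim Y\le1$, then $\rho_X\le2$. If $\dim Y=2$, then $\rho_X\le10$ by Proposition 4. If $\dim Y=3$, then $\rho_X\le11$ by Proposition 7.

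**Part 2.** Let $X\dashrightarrow Y$ be quasi-elementary, and take $f\colon X'\to Y$ as in Lemma 3. A general fiber $F$ is a Fano manifold, and $\rho_X\le\rho_Y+\rho_F$.

If $\dim Y=3$, then $\rho_F=1$. So $f$ is elementary and $\rho_X\le11$.

If $\dim Y=1$, Part 1 applied to the projection $F\times\mathbb P^1\to F$ gives $\rho_F\le10$. So $\rho_X\le11$.

If $\dim Y=2$, then $\rho_Y\le9$ by Proposition 4, and $\rho_F\le9$ because $F$ is a del Pezzo surface. So $\rho_X\le18$. Suppose that equality holds. Then $K_F^2=1$, and the pencil $|-K_F|$ covers $F$ by curves of degree 1.

Since $-K_{X'}$ is $f$-ample, these curves form a bounded family as $F$ varies, and their limits are again irreducible curves of degree 1. So every point of $X'$ lies on a curve of degree 1. By Lemma 1(b), $X'$ has no flipped curves. Thus $X'=X$, and $X\dashrightarrow Y$ is a morphism. Hence $\rho_X\le17$ whenever $X\dashrightarrow Y$ is not a morphism. ∎

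## References

[A] T. Ando, *On extremal rays of the higher dimensional varieties*, Invent. Math. 81 (1985), 347–357.

[ACO] M. Andreatta, E. Chierici, G. Occhetta, *Generalized Mukai conjecture for special Fano varieties*, Cent. Eur. J. Math. 2 (2004), 272–293.

[AW] M. Andreatta, J. A. Wiśniewski, *A view on contractions of higher dimensional varieties*, Proc. Sympos. Pure Math. 62 (1997), 153–183.

[BCHM] C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010), 405–468.

[BW] D. Burns, J. Wahl, *Local contributions to global deformations of surfaces*, Invent. Math. 26 (1974), 67–88.

[C08] C. Casagrande, *Quasi-elementary contractions of Fano manifolds*, Compos. Math. 144 (2008), 1429–1460.

[C12] C. Casagrande, *On the Picard number of divisors in Fano manifolds*, Ann. Sci. Éc. Norm. Supér. 45 (2012), 363–403; arXiv:0905.3239.

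[C13] C. Casagrande, *On the birational geometry of Fano 4-folds*, Math. Ann. 355 (2013), 585–628; arXiv:1010.4129.

[C20] C. Casagrande, *Fano 4-folds with rational fibrations*, Algebra Number Theory 14 (2020); arXiv:1902.01835.

[C24] C. Casagrande, *Fano 4-folds with $b_2>12$ are products of surfaces*, Invent. Math. 236 (2024); arXiv:2301.11953.

[C25] C. Casagrande, *Towards the classification of Fano 4-folds with $b_2\ge7$*, arXiv:2508.21207.

[CS] C. Casagrande, S. A. Secci, *Classifying Fano 4-folds with a rational fibration onto a 3-fold*, arXiv:2408.10337.

[F] T. Fujita, *Classification Theories of Polarized Varieties*, London Math. Soc. Lecture Note Ser. 155, Cambridge University Press, 1990.

[HK] Y. Hu, S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000), 331–348.

[K89] Y. Kawamata, *Small contractions of four dimensional algebraic manifolds*, Math. Ann. 284 (1989), 595–600.

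[K91] Y. Kawamata, *On the length of an extremal rational curve*, Invent. Math. 105 (1991), 609–611.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[KP] A. Kuznetsov, Yu. Prokhorov, *On higher-dimensional del Pezzo varieties*, arXiv:2206.01549.

[N] V. V. Nikulin, *On the Picard number of Fano 3-folds with terminal singularities*, arXiv:alg-geom/9311007.

[P05] Yu. Prokhorov, *On the degree of Fano threefolds with canonical Gorenstein singularities*, Sb. Math. 196 (2005), 77–114.

[P13] Yu. Prokhorov, *G-Fano threefolds, I*, Adv. Geom. 13 (2013), 389–418.

[PS] Yu. Prokhorov, V. V. Shokurov, *Towards the second main theorem on complements*, J. Algebraic Geom. 18 (2009), 151–199.

[S] A. Seidenberg, *Derivations and integral closure*, Pacific J. Math. 16 (1966), 167–173.
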